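\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dmin}{d_{\mathrm{min}}}

\begin{document}

\title[A short proof of the existence of connecting orbits]{A short proof of the existence of connecting orbits in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Smyrnelis' theorem on minimal heteroclinic orbits for weakly lower semicontinuous double well potentials in a Hilbert space. Each term of a minimizing sequence is translated so that the primitive of one of its coordinates is minimal at the origin. This normalization survives weak limits and forces the limit to connect the two wells. As an application, the same device yields the minimizers from which heteroclinic double layers are built.
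\end{abstract}

\section{Introduction and Statements}

A solution $u(t,x)$ of a variational elliptic system can often be read as a path $t\mapsto u(t,\cdot)$ in a space of functions. Transition layers then become orbits joining two zeros of a potential defined on that space. Such a potential is typically only lower semicontinuous, and may be infinite on a dense set. An existence theorem adapted to this situation was proved by Smyrnelis \cite[Theorem 1.1]{smy}. The purpose of this note is to prove it, under the same hypotheses, by a simpler argument.

\subsection{Heteroclinic orbits in Hilbert spaces}
Let $\cH$ be a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and let $\cW:\cH\to[0,+\infty]$ be a potential such that
\begin{subequations}\label{hyp}
\begin{gather}
\text{$\cW$ is sequentially weakly lower semicontinuous,}\label{lsc}\\
\text{$\cW$ vanishes at two distinct points $e^-$, $e^+$, and nowhere else,}\label{wells}\\
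\liminf_{\|v\|\to\infty}\cW(v)>0.\label{infty}
\end{gather}
\end{subequations}
A path $V\in H^1_{\mathrm{loc}}(\R;\cH)$ is always identified with its continuous representative $V(t)=V(0)+\int_0^tV'$. The function $\cW(V)$ is then lower semicontinuous, hence measurable, and the action of $V$ is
\begin{equation}\label{action}
\cJ(V):=\int_\R\Big[\frac12\|V'(t)\|^2+\cW(V(t))\Big]\dd t .
\end{equation}
With $l_0:=\|e^+-e^-\|$ and $\nn:=(e^+-e^-)/l_0$, we introduce the coordinate
\[
p(v):=\langle v-e^-,\nn\rangle-l_0/2,\qquad\text{so that } p(e^\pm)=\pm l_0/2 .
\]
In this notation the admissible class of \cite{smy} is
\[
\cA:=\Big\{V\in H^1_{\mathrm{loc}}(\R;\cH):\ p(V)\leq \tfrac{l_0}{4}\text{ near }-\infty,\quad p(V)\geq-\tfrac{l_0}{4}\text{ near }+\infty\Big\}.
\]

\begin{theorem}[Smyrnelis]\label{main}
Assume \eqref{hyp}. If $\inf_\cA\cJ<\infty$, then $\cJ$ has a minimizer $U$ in $\cA$, and
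\begin{subequations}
\begin{gather}
U(t)\wto e^\pm\quad\text{as }t\to\pm\infty,\label{limits}\\
\tfrac12\|U'(t)\|^2=\cW(U(t))\quad\text{for a.e. }t\in\R.\label{equi}
\end{gather}
\end{subequations}
This remains true when $\cH$ is a reflexive Banach space.\footnote{In that case $\langle\cdot,\nn\rangle$ stands for a linear functional of norm one taking the value $l_0$ at $e^+-e^-$, and $\int_0^tV'$ is a Bochner integral.} If $\cH$ is a Hilbert space and in addition $\cW\in C^1(\cH;\R)$, then $\inf_\cA\cJ$ is finite, $U\in C^2(\R;\cH)$, and
\begin{equation}\label{ode}
U''(t)=\nabla\cW(U(t)),\quad\forall t\in\R .
\end{equation}
\end{theorem}

The difficulty lies in the invariance of $\cJ$ under translations of $t$: a weak limit of a minimizing sequence may have the wrong limits at $\pm\infty$. In finite dimensions this is usually overcome by modifying the paths near the wells (cf. for instance \cite{af}, \cite{as}, \cite{kat}, \cite{sou}), or by passing to geodesics of the Jacobi metric (cf. \cite{zs}). Under \eqref{hyp} alone, the cost of such modifications is not controlled. The geodesic method was extended to infinite dimensions in \cite{ms}, but under a strong compactness assumption involving the sublevel sets of the potential.

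The proof in \cite{smy} records the successive crossings of the slab $\{|p|\leq l_0/4\}$ and bounds their number in terms of the action. An induction on this number, going back to \cite[Lemma 2.4]{ps}, then locates a cluster of crossings that persists along a subsequence. A closely related selection principle is due to D\"oring, Ignat and Otto \cite[Lemma 1]{dio}, who choose among the zeros of a sequence of scalar functions by an iterative construction.

We replace these selection procedures by an explicit rule, applied to each path separately: \emph{put the origin of time at a minimum point of $t\mapsto\int_0^tp(V)$.} After this translation,
\begin{equation}\label{center}
\int_0^tp(V(s))\dd s\geq0,\quad\forall t\in\R .
\end{equation}
Condition \eqref{center} is affine in $V$, so it passes to weak limits. It also prevents a path from ending at $e^-$ or starting from $e^+$. Thus no crossing has to be counted, and no path has to be modified.

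Starting from an extremum of a partial sum or of a primitive is a classical trick, familiar from the cycle lemma \cite{dm} and from Riesz's rising sun lemma \cite{riesz}. We have not found it used for the connection problem, and this use is the contribution of the note. The other ingredients are standard. In particular the uniform bound in Lemma \ref{ends}, Lemma \ref{weak}, and the variations leading to \eqref{equi} and \eqref{ode} are essentially those of \cite{smy}. We prove all of them in Section \ref{sec:main}, which contains the complete proof of Theorem \ref{main}.

\subsection{An application: heteroclinic double layers}\label{ssec:layers}
Let $W\in C^2(\R^m;[0,\infty))$ have exactly two zeros $a^\pm$, with $D^2W(a^\pm)$ positive definite, and let $\liminf_{|u|\to\infty}W(u)>0$. We fix $r,c>0$ such that
\begin{equation}\label{quad}
W(u)\geq\tfrac c2|u-a^\pm|^2\quad\text{whenever }|u-a^\pm|\leq r .
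\end{equation}
Let $J_{\mathrm{min}}$ be the minimum of $J(v):=\int_\R[\frac12|v'|^2+W(v)]$ among the maps $v\in H^1_{\mathrm{loc}}(\R;\R^m)$ with $v(\pm\infty)=a^\pm$, and let $F$ be the set of minimizers. Choose a Lipschitz map $\ee_0$ equal to $a^\pm$ for $\pm x\geq1$. By \eqref{quad}, $F\subset\ee_0+H^1(\R;\R^m)$.

Let $X$ be either $L^2(\R;\R^m)$ or $H^1(\R;\R^m)$. We regard $\cH:=\ee_0+X$ as a Hilbert space with origin $\ee_0$ and distance $d(u,v):=\|u-v\|_X$. The effective potential is
\[
\cW(v):=J(v)-J_{\mathrm{min}}\ \text{ if }v\in\ee_0+H^1(\R;\R^m),\qquad\cW(v):=+\infty\ \text{ otherwise},
\]
and $\cJ$ is defined by \eqref{action}. The zero set of $\cW$ is now the unbounded set $F$. As in \cite{smy}, we suppose that
\begin{equation}\label{split}
F=F^-\cup F^+,\quad F^\pm\neq\varnothing,\quad\dmin:=d(F^-,F^+)>0 .
\end{equation}
We set $N^\pm:=\{v\in\cH:d(v,F^\pm)\leq\dmin/4\}$, and denote by $\cA_F$ the class of paths $V\in H^1_{\mathrm{loc}}(\R;\cH)$ such that $V(t)\in N^\pm$ for $t$ near $\pm\infty$.

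\begin{theorem}\label{layers}
Under assumption \eqref{split}, $\cJ$ has a minimizer $U$ in $\cA_F$. It has finite action, satisfies \eqref{equi}, and $d(U(t),F^\pm)\to0$ as $t\to\pm\infty$.
\end{theorem}

For $X=L^2$, the Euler--Lagrange equation for $u(t,x):=[U(t)](x)$ is $\Delta u=\nabla W(u)$. Double layers for this system were constructed by Alama, Bronsard and Gui \cite{abg} in a symmetric setting, and by Schatzman \cite{scha} without symmetry (cf. also \cite{alessio}, \cite{fusco}, \cite{ms}). For $X=H^1$, the equation is $u_{ttxx}=\Delta u-\nabla W(u)$.

Theorem \ref{layers} is the variational part of \cite[Theorems 1.2 and 1.3]{smy}. There it is obtained by a second compactness argument, based on replacing the tails of the paths. Here it follows from \eqref{center} with another choice of $p$. We do not revisit the regularity and decay statements of those two theorems.

\section{Proof of Theorem \ref{main}}\label{sec:main}

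We begin with two remarks, valid for any nonnegative potential. If $\cJ(V)\leq C<\infty$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{holder}
\|V(s)-V(t)\|\leq(s-t)^{1/2}\Big(\int_t^s\|V'\|^2\Big)^{1/2}\leq\sqrt{2C(s-t)},\quad\forall t\leq s .
\end{equation}
Moreover, for each $t$ we can pick $\hat t\in[t,t+1]$ with $\cW(V(\hat t))\leq\int_t^{t+1}\cW(V)$. Since $\cW(V)$ and $\|V'\|^2$ are integrable,
\begin{equation}\label{near}
\cW(V(\hat t))\to0\quad\text{and}\quad\|V(\hat t)-V(t)\|\to0,\quad\text{as }|t|\to\infty .
\end{equation}

\begin{lemma}\label{ends}
Let $\cJ(V)\leq C$, with $0<C<\infty$. Then $\|V(t)\|$ is bounded by a constant depending only on $C$ and $\cW$, and at each end of $\R$ the path $V$ converges weakly to one of the two wells. In particular, $V\in\cA$ if and only if $V(t)\wto e^\pm$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
By \eqref{infty}, there are $R,\mu>0$ such that $\cW(v)\geq\mu$ when $\|v\|>R$. Every interval $[t,t+2C/\mu]$ therefore contains a point $s$ with $\|V(s)\|\leq R$, and \eqref{holder} yields $\|V(t)\|\leq R+2C/\sqrt\mu$.

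Consequently, any sequence $t_k\to+\infty$ has a subsequence along which $V(t_k)$ converges weakly to some $v$. By \eqref{near} and \eqref{lsc} we have $\cW(v)=0$, that is, $v\in\{e^-,e^+\}$. It follows that $|p(V(t))|\to l_0/2$ as $t\to+\infty$. Being continuous, $p(V)$ has a constant sign near $+\infty$. This leaves a single possibility for $v$, which is thus the weak limit of $V$ at $+\infty$. The same reasoning applies at $-\infty$. The last assertion is clear from $p(e^\pm)=\pm l_0/2$.
\end{proof}

The next lemma uses only \eqref{lsc}.

\begin{lemma}\label{weak}
If $\cJ(V_k)$ and $\|V_k(0)\|$ are bounded, there is $U\in H^1_{\mathrm{loc}}(\R;\cH)$ such that, along a subsequence, $V_k'\wto U'$ in $L^2(\R;\cH)$, $V_k(t)\wto U(t)$ for every $t$, and $\cJ(U)\leq\liminf_k\cJ(V_k)$.
\end{lemma}

\begin{proof}
Extract a subsequence with $V_k(0)\wto u_0$ in $\cH$ and $V_k'\wto G$ in $L^2(\R;\cH)$, and set $U(t):=u_0+\int_0^tG$. Then $V_k(t)=V_k(0)+\int_0^tV_k'\wto U(t)$ for every $t$. The kinetic term of $\cJ$ is weakly lower semicontinuous, and the potential term is handled by \eqref{lsc} and Fatou's lemma.
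\end{proof}

\begin{proof}[Existence of the minimizer, and proof of \eqref{limits}]
Let $\{V_k\}\subset\cA$ be a minimizing sequence with bounded action. By Lemma \ref{ends}, the paths $V_k$ are uniformly bounded, and $p(V_k(t))\to\pm l_0/2$ as $t\to\pm\infty$. Hence the continuous function $t\mapsto\int_0^tp(V_k)$ tends to $+\infty$ at both ends of $\R$, and attains its minimum at some $\tau_k$. Replacing $V_k$ by $V_k(\cdot+\tau_k)$, we may assume that
\[
\int_0^tp(V_k(s))\dd s\geq0,\quad\forall t\in\R,\ \forall k .
\]
Let $U$ be given by Lemma \ref{weak}, so that $\cJ(U)\leq\inf_\cA\cJ$. Since $p$ is weakly continuous, dominated convergence shows that $\int_0^tp(U)\geq0$ for every $t\in\R$.

By Lemma \ref{ends}, $U$ converges weakly to a well at each end. If the limit at $+\infty$ were $e^-$, then $\int_0^tp(U)$ would tend to $-\infty$ as $t\to+\infty$. If the limit at $-\infty$ were $e^+$, it would tend to $-\infty$ as $t\to-\infty$. Both cases are excluded, so \eqref{limits} holds. Thus $U\in\cA$, and $U$ is a minimizer.
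\end{proof}

\begin{proof}[Proof of \eqref{equi}]
Given $a<b$, let $K:=\int_a^b\frac12\|U'\|^2$ and $P:=\int_a^b\cW(U)$. For $\kappa>0$, stretch the interval $[a,b]$ linearly by the factor $\kappa$, and translate the part of $U$ that follows it accordingly. The resulting path lies in $\cA$, and its action is $\cJ(U)-K-P+K/\kappa+\kappa P$. This expression is minimal at $\kappa=1$, whence $K=P$. As $a$ and $b$ are arbitrary, \eqref{equi} follows.
\end{proof}

Up to this point the inner product has served only to define $p$, and to extract weakly convergent subsequences in $\cH$ and $L^2(\R;\cH)$. If $\cH$ is a reflexive Banach space, so is $L^2(\R;\cH)$ (cf. \cite[Ch. IV]{du}), and the proof is unchanged.

\begin{proof}[The smooth case]
Let $\cW\in C^1(\cH;\R)$. The path that equals $e^-$ for $t\leq0$, equals $e^+$ for $t\geq1$, and is affine in between has finite action. Hence $\inf_\cA\cJ<\infty$. For $\phi\in C_0^\infty(\R)$, $h\in\cH$ and $|\lambda|\leq1$, we have $U+\lambda\phi h\in\cA$. The points $U(t)+\lambda\phi(t)h$ with $t\in\operatorname{supp}\phi$ form a compact set, on which $\nabla\cW$ is bounded. We may therefore differentiate the action at $\lambda=0$ under the integral sign, and obtain
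\[
\Big\langle\int_\R\big[\phi'\,U'+\phi\,\nabla\cW(U)\big]\dd t,\ h\Big\rangle=0 .
\]
So the distributional derivative of $U'$ is the continuous map $\nabla\cW(U)$. This gives $U\in C^2(\R;\cH)$ and \eqref{ode}, and completes the proof of Theorem \ref{main}.
\end{proof}

\section{Properties of the effective potential}

From now on we work in the setting of subsection \ref{ssec:layers}, and write $v^T(x):=v(x-T)$. The two lemmas below are counterparts of \cite[Lemmas 3.1 and 3.2]{smy}.

\begin{lemma}\label{strong}
If $\cW(v_k)\to0$, there are $T_k\in\R$ and $e\in F$ such that $\|v_k^{T_k}-e\|_{H^1}\to0$ along a subsequence.
\end{lemma}

\begin{proof}
The sequence is minimizing for $J$, so the existence proof of Section \ref{sec:main} applies to it, with $\R^m$ and $W$ in place of $\cH$ and $\cW$. After translating and extracting, the $v_k$ are uniformly bounded, $v_k\to e\in F$ pointwise, and $v_k'\wto e'$ in $L^2$. The two terms of $J$ are lower semicontinuous and their sum converges to $J(e)$, so each of them converges. Hence $v_k'\to e'$ in $L^2$ and, by Scheff\'e's lemma, $W(v_k)\to W(e)$ in $L^1$.

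We can thus choose $L$ so that $e$ and all the $v_k$ have action less than $\sqrt c\,r^2/4$ on $\{|x|\geq L\}$. By \eqref{quad}, a path $v$ crossing the shell $\{r/2\leq|u-a^\pm|\leq r\}$ has action at least $\int\sqrt{2W(v)}\,|v'|\geq\sqrt c\,r^2/4$. Since $e$ and $v_k$ tend to $a^\pm$ at $\pm\infty$, they stay within distance $r$ of $a^\pm$ for $\pm x\geq L$. Using \eqref{quad} again,
\[
|v_k-e|^2\leq\tfrac4c\big(W(v_k)+W(e)\big)\quad\text{for }|x|\geq L .
\]
The right-hand side converges in $L^1$, and $v_k-e$ is uniformly bounded on $[-L,L]$. By generalized dominated convergence, $v_k-e\to0$ in $L^2$.
\end{proof}

\begin{lemma}\label{props}
Assume \eqref{split}.
\begin{itemize}
\item[(i)] $\cW$ satisfies \eqref{lsc}, and is bounded on bounded subsets of $\ee_0+H^1$.
\item[(ii)] For every $\delta>0$, $\inf\{\cW(v):d(v,F)\geq\delta\}>0$.
\item[(iii)] The maps $v\mapsto v^T$ are affine isometries of $\cH$ preserving $\cW$, $F^-$ and $F^+$. There is $\gamma>0$ such that every $e\in F$ has a translate with $d(e^T,\ee_0)\leq\gamma$.
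\item[(iv)] The sets $N^\pm$ are sequentially weakly closed.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v_k\wto v$ in $\cH$ with $\cW(v_k)$ bounded. Then $v_k-\ee_0$ is bounded in $H^1$, so it converges to $v-\ee_0$ weakly in $H^1$ and pointwise. Fatou's lemma gives \eqref{lsc}. The second claim follows from $H^1\subset L^\infty$ and the bound $W(u)\leq C_R|u-a^\pm|^2$ for $|u|\leq R$.

(ii) Translations preserve $d$ and $F$, so this is a consequence of Lemma \ref{strong}.

(iii) The invariance of $d$ and $\cW$ is clear. For $e\in F$, the curve $T\mapsto e^T\in F$ is continuous in $\cH$, so by \eqref{split} it cannot meet both $F^-$ and $F^+$. If no $\gamma$ existed, there would be $e_k\in F$ with $d(e_k^T,\ee_0)\geq k$ for all $T$, contrary to Lemma \ref{strong}.

(iv) Let $v_k\in N^+$ and $v_k\wto v$, and choose $e_k\in F^+$ with $d(v_k,e_k)\leq\dmin/4+1/k$. By Lemma \ref{strong}, $d(e_k,e^{T_k})\to0$ along a subsequence, for some $e\in F$ and $T_k\in\R$. By (iii) and \eqref{split}, $e\in F^+$. The sequence $\{e_k\}$ is bounded in $\cH$, whereas $d(e^T,\ee_0)\to\infty$ as $|T|\to\infty$, so we may assume that $T_k\to T\in\R$. Then $e_k\to e^T\in F^+$, and $d(v,e^T)\leq\liminf_kd(v_k,e_k)\leq\dmin/4$. The case of $N^-$ is identical.
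\end{proof}

\section{Proof of Theorem \ref{layers}}

By Lemma \ref{props} (i), a segment joining $F^-$ to $F^+$ provides an element of $\cA_F$ with finite action. Let $\{V_k\}\subset\cA_F$ be a minimizing sequence with $\cJ(V_k)\leq C$. This time we take
\[
p:=\chi_{N^+}-\chi_{N^-},
\]
where $\chi$ denotes the characteristic function. As before, $\int_0^tp(V_k)\to+\infty$ when $|t|\to\infty$, and after a translation in $t$ each $V_k$ satisfies \eqref{center}. By Lemma \ref{props} (ii), $\cW\geq\epsilon$ outside $N^-\cup N^+$ for some $\epsilon>0$, so $V_k$ spends a time at most $\Lambda:=C/\epsilon$ there. Together with \eqref{center}, this gives
\begin{equation}\label{half}
\int_0^t\chi_{N^+}(V_k)\geq\frac{t-\Lambda}2,\qquad\int_{-t}^0\chi_{N^-}(V_k)\geq\frac{t-\Lambda}2,\qquad\forall t>0 .
\end{equation}

In particular $V_k(s_k)\in N^+$ for some $s_k\in[0,\Lambda+1]$. By Lemma \ref{props} (iii), a translation in $x$, depending on $k$ but not on $t$, ensures that $d(V_k(s_k),\ee_0)\leq\gamma+\dmin$. It affects neither the action nor \eqref{half}. In view of \eqref{holder}, $\{V_k(0)\}$ is now bounded, and Lemma \ref{weak} provides a limit $U$ with $\cJ(U)\leq\inf_{\cA_F}\cJ$. By Lemma \ref{props} (iv),
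\[
\chi_{N^\pm}(U(s))\geq\limsup_k\chi_{N^\pm}(V_k(s)),\quad\forall s\in\R .
\]
By the reverse Fatou lemma, \eqref{half} therefore holds for $U$ as well.

Finally, \eqref{near} and Lemma \ref{props} (ii) show that $d(U(t),F)\to0$ as $|t|\to\infty$. Near each end of $\R$, the continuous path $U$ thus stays in one of the disjoint closed sets $N^-$, $N^+$. By \eqref{half}, this set is $N^+$ near $+\infty$ and $N^-$ near $-\infty$. Hence $U\in\cA_F$ is a minimizer. Since $d(\cdot,F)=d(\cdot,F^\pm)$ on $N^\pm$, we also have $d(U(t),F^\pm)\to0$ as $t\to\pm\infty$. The proof of \eqref{equi} given in Section \ref{sec:main} applies without change. \qed

\end{document}
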